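\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usetikzlibrary{decorations.pathmorphing}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OA}{\mathbb{O}(A)}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\rep}{\operatorname{Rep}_N(A)}
\newcommand{\GL}{\operatorname{GL}_N}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ldistar}{L_{di\text{-}star}(\OA)}
\newcommand{\Ldipois}{L_{di\text{-}Pois}(\OA)}

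\title{A short proof of the double formality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double formality theorem of N.~Safonkin lifts M.~Kontsevich's $L_\infty$-quasi-isomorphism from the representation spaces of $A=\CC\langle x_1,\ldots,x_d\rangle$ to the double coordinate ring $\OA$. It implies that every double Poisson bracket on $A$ can be quantized.

We give a short proof of this theorem. The main step is a normal form for poly-differential operators on $\OA$. It splits their Hochschild complex into cochain complexes of cubes, so the cohomology can be read off without constructing a homotopy. Apart from textbook facts, the proof uses only Kontsevich's theorem for a polynomial ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Kontsevich--Rosenberg principle \cite{KR} asks that a geometric structure on an associative algebra $A$ produce its classical counterpart on every representation space $\rep$. For Poisson brackets this is achieved by the double Poisson brackets of M.~Van den Bergh \cite{VdB}. For star-products it was achieved by N.~Safonkin \cite{Saf}, in answer to a question of D.~Calaque. His star-products live on the \emph{double coordinate ring} $\OA$, an algebra introduced earlier, together with its differential operators, by V.~Ginzburg and T.~Schedler \cite{GS}.

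Two dg Lie algebras are attached to $\OA$ in \cite{Saf}. The algebra $\Ldipois$ consists of di-twisted poly-vector fields and is taken here with the zero differential. The algebra $\Ldistar$ consists of di-twisted poly-differential operators. The main theorem of \cite{Saf}, Theorem~8.7 there, compares them when $A$ is free.

\subsection{Main result}
Let $A=\CC\langle x_1,\ldots,x_d\rangle$ and $R_N=\mathcal{O}(\rep)$. We reprove that theorem in full, see Theorem~\ref{main}: there is an $L_\infty$-quasi-isomorphism $\UU$, given by Kontsevich's graphs with Kontsevich's weights, such that the square
\[
\begin{tikzcd}
\Ldipois\arrow[r,rightsquigarrow,"\UU"]\arrow[d]&\Ldistar\arrow[d]\\
L_{Pois}(R_N)^{\GL}\arrow[r,rightsquigarrow,"\mathcal{U}"]&L_{star}(R_N)^{\GL}
\end{tikzcd}
\]
commutes for every $N$. Here $\mathcal U$ is the morphism from \cite{Kon}.

The only earlier proof known to us is the one in \cite{Saf}. It constructs $\UU$ from closed formulas for higher derivatives on $\OA$, see Sections~7.4 and~8.1 there. To compute the cohomology, it passes to normalized cochains by one homotopy, and then lifts a second homotopy, due to M.~De Wilde and P.~Lecomte \cite{DL}, by inspection of their formulas. We need neither the closed formulas nor the two homotopies.
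\begin{itemize}
\item Elements of $\OA$ are combinations of diagrams. A derivative deletes an edge, and a contraction of indices glues two vertices. This is enough to construct $\UU$.
\item The coefficients of a poly-differential operator are recovered from its values on monomials, so they are combinations of diagrams as well. This gives an isomorphism of complexes
\[
\Ldistar\simeq\bigoplus_{s\geq0}\big(T_s\otimes C_s\big)^{S(s)},
\]
where $T_s$ is a space of coefficients and $C_s$ is the cochain complex of the $s$-cube modulo its boundary. The cohomology of $C_s$ is the sign representation of $S(s)$. It selects the skew-symmetric coefficients, that is, the poly-vector fields.
\end{itemize}

The definitions, and the idea of checking the $L_\infty$-relations on all representation spaces, are due to Safonkin. Our Lemma~\ref{faithful} is his Proposition~4.16, and our Proposition~\ref{dictionary} is the criterion from his Theorems~5.1 and~5.3 in the case of a free algebra. We give short direct proofs of both, so no result of \cite{Saf} is assumed. The computation with cubes is a known device. P.~\v Severa and T.~Willwacher \cite{SW} describe it for arbitrary coefficients and credit the cube to V.~Drinfeld, and V.~Dolgushev \cite{Dol} uses a similar reduction for complexes of Kontsevich's graphs. For operators with one argument, our normal form is a close relative of the description of symbols in \cite{GS}.

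\subsection{Outline of the paper}
Section~\ref{sec_prelim} contains the commutative input. Section~\ref{sec_ring} describes $\OA$ by diagrams. Section~\ref{sec_adm} recalls the two dg Lie algebras and realizes their elements as families of operators on representation spaces. The normal form and the theorem are proved in Section~\ref{sec_formality}.

\section{Preliminaries and notation}\label{sec_prelim}

The ground field is $\CC$. We write $[n]=\{1,\ldots,n\}$, and $S(n)$ is the symmetric group. An operator with $m\geq0$ arguments has degree $m-1$ in all the dg Lie algebras below.

\subsection{Kontsevich's formula}
Let $R=\CC[x_a]_{a\in\Lambda}$ for a finite set $\Lambda$, and let $\partial_a=\partial/\partial x_a$. For an $m$-linear map $\varphi:R^m\to R$, an element $g\in R$ and $q\in[m]$, put
\begin{equation}\label{commutator}
[\varphi,g]_q(f_1,\ldots,f_m)=\varphi(f_1,\ldots,gf_q,\ldots,f_m)-g\,\varphi(f_1,\ldots,f_m).
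\end{equation}
The map $\varphi$ has order $\leq-1$ if it is zero, and order $\leq r$ if all $[\varphi,g]_q$ have order $\leq r-1$. As is well known, the maps of order $\leq r$ form a free $R$-module. Its basis consists of the operators $\partial^{\nu_1}f_1\cdots\partial^{\nu_m}f_m$ with at most $r$ derivatives in total.

Maps of finite order are called poly-differential operators. They form a dg Lie algebra $L_{star}(R)$ with the Gerstenhaber bracket and the differential
\begin{equation}\label{hoch}
\delta\varphi(f_0,\ldots,f_m)=f_0\varphi(f_1,\ldots,f_m)+\sum_{q=1}^m(-1)^q\varphi(\ldots,f_{q-1}f_q,\ldots)+(-1)^{m+1}\varphi(f_0,\ldots,f_{m-1})f_m.
\end{equation}
Poly-vector fields are the skew-symmetric maps that are derivations in every argument. They form a dg Lie algebra $L_{Pois}(R)$ with the Schouten (Richardson--Nijenhuis) bracket and the zero differential. Both brackets are signed sums of substitutions of one map into the other, with permuted arguments in the second case.

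Let $G_{n,m}$ be the set of Kontsevich's graphs. Such a graph $\Gamma$ has vertices $1,\ldots,n,\overline1,\ldots,\overline m$ and a set $E_\Gamma$ of $2n+m-2$ directed edges, without loops or multiple edges. Every edge starts at some $v\in[n]$, and the edges starting at $v$ are numbered $e_v^1,\ldots,e_v^{s_v}$. If $\gamma_v$ is an $s_v$-vector field for every $v\in[n]$, then
\begin{equation}\label{graph}
\mathcal U_\Gamma(\gamma_1,\ldots,\gamma_n)(f_1,\ldots,f_m)=\sum_{a:E_\Gamma\to\Lambda}\ \prod_{v=1}^n\Big(\prod_{e\to v}\partial_{a(e)}\Big)\gamma_v\big(x_{a(e_v^1)},\ldots,x_{a(e_v^{s_v})}\big)\prod_{q=1}^m\Big(\prod_{e\to\overline q}\partial_{a(e)}\Big)f_q,
\end{equation}
where $e\to v$ means that $e$ ends at $v$. On poly-vector fields of other degrees $\mathcal U_\Gamma$ is zero.

\begin{theorem}[Kontsevich, Section 6 in \cite{Kon}]\label{kontsevich}
There are real numbers $W_\Gamma$, independent of $\Lambda$, such that the maps $\mathcal U_n=\sum_{m\geq0}\sum_{\Gamma\in G_{n,m}}W_\Gamma\,\mathcal U_\Gamma$, $n\geq1$, form an $L_\infty$-morphism from $L_{Pois}(R)$ to $L_{star}(R)$. On $m$-vector fields, $\mathcal U_1$ is the inclusion multiplied by a nonzero number that depends only on $m$.
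\end{theorem}

The degrees of $\gamma_1,\ldots,\gamma_n$ determine $m$, so the sum is finite. The theorem is stated in \cite{Kon} for smooth real functions; one restricts it to polynomials and extends scalars. For the signs see \cite{AMM}. Their values will play no role.

\subsection{Cochains of a cube}
For $s,m\geq0$ let $C_s^m$ be the vector space whose basis consists of the decompositions $B=(B_1,\ldots,B_m)$ of $[s]$ into disjoint, possibly empty, subsets. Put
\begin{equation}\label{cube_diff}
\delta B=(\varnothing,B_1,\ldots,B_m)+\sum_{q=1}^m(-1)^q\sum_{B_q=B'\sqcup B''}(\ldots,B_{q-1},B',B'',B_{q+1},\ldots)+(-1)^{m+1}(B_1,\ldots,B_m,\varnothing).
\end{equation}
The natural action of $S(s)$ commutes with $\delta$. The element
\[
\omega_s=\sum_{\sigma\in S(s)}\sgn(\sigma)\big(\{\sigma(1)\},\ldots,\{\sigma(s)\}\big)\in C_s^s
\]
spans a sign representation.

\begin{lemma}[see \cite{SW}]\label{cube}
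$(C_s,\delta)$ is a complex, and $\CC\omega_s\hookrightarrow C_s$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The cube $[0,1]^s$ is the realization of the simplicial set $(\Delta^1)^s$. Its $m$-simplices, degenerate ones included, are the chains $S_0\subseteq\ldots\subseteq S_m$ of subsets of $[s]$, and the faces are obtained by omitting one subset. A simplex lies outside the boundary exactly when $S_0=\varnothing$ and $S_m=[s]$. Setting $B_q=S_q\setminus S_{q-1}$ identifies $(C_s,\delta)$ with the cochain complex of the cube modulo its boundary. So the cohomology is one-dimensional and lies in degree $s$.

If all $B_q$ are singletons, the terms of \eqref{cube_diff} cancel in pairs. Hence $\omega_s$ is a cocycle. It is not exact, since it takes the value $s!$ on the fundamental cycle, which is the same signed sum of simplices.
\end{proof}

\section{Double coordinate ring \texorpdfstring{$\OA$}{O(A)}}\label{sec_ring}

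From now on $A=\CC\langle x_1,\ldots,x_d\rangle$. Then $R_N=\mathcal O(\rep)$ is the polynomial ring in the variables $x_a=(x_k)_{ij}$, where $a=(k,i,j)$ runs over $\Lambda_N=[d]\times[N]^2$. The double coordinate ring is the graded space
\[
\OA=\bigoplus_{n\geq0}\OA^{(n)},\qquad \OA^{(n)}=A^{\otimes n}\otimes\operatorname{S}\big(A/[A,A]\big)\otimes\CC[S(n)].
\]
We write $|\alpha|=n$ for $\alpha\in\OA^{(n)}$. A \emph{multi-index} of length $n$ is a sequence $I=(i_1,j_1)\ldots(i_n,j_n)$ of pairs from $[N]^2$. We call the $i_r$ row indices and the $j_r$ column indices. The \emph{entries} of $\alpha=(w_1\otimes\ldots\otimes w_n)\otimes\overline{z_1}\cdots\overline{z_l}\otimes u$ are the functions
\begin{equation}\label{entry}
\alpha_I=\prod_{r=1}^n(w_r)_{i_{u^{-1}(r)}j_r}\ \tr(z_1)\cdots\tr(z_l)\in R_N,
\end{equation}
and this definition is extended by linearity.

\subsection{Diagrams}
A \emph{diagram} of degree $n$ is a disjoint union of $n$ directed paths and finitely many directed cycles, with edges colored by $[d]$. The initial vertices of the paths are called \emph{inputs}, and the terminal ones \emph{outputs}. The inputs are numbered by $[n]$, and so, independently, are the outputs. Length zero is allowed. A path of length zero is an isolated vertex that is both an input and an output. A cycle of length zero is an isolated vertex that is neither.

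Isomorphism classes of diagrams form a basis of $\OA$. Namely, let the $w_r$ and $z_t$ above be words. Write $w_r$ along a path from input $u^{-1}(r)$ to output $r$, and write each $z_t$ along a cycle. Expanding the matrix products in \eqref{entry}, we get for a diagram $G$
\begin{equation}\label{state}
G_I=\sum_{\ell}\ \prod_{e:v\to v'}\big(x_{\operatorname{color}(e)}\big)_{\ell(v)\ell(v')}.
\end{equation}
Here $\ell$ runs over the labelings of the vertices by $[N]$ that give input $r$ the label $i_r$ and output $r$ the label $j_r$.

In this basis the structure on $\OA$ defined in Sections~3 and~4 of \cite{Saf} takes a form familiar from wheeled PROPs, cf.\ \cite{MMS}, \cite{GS}. The product is the disjoint union, with the second factor numbered after the first. There are also three kinds of operations, which we call \emph{elementary}:
\begin{itemize}
\item $\alpha\mapsto\sigma\cdot\alpha\cdot\tau$, for $\sigma,\tau\in S(|\alpha|)$, renumbers the outputs by $\sigma$ and the inputs by $\tau^{-1}$;
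\item $\widehat1$ multiplies on the left by a path of length zero;
\item $\pi$, which we apply only in positive degree, glues output $1$ to input $1$, erases these two marks, and lowers the other numbers by one.
\end{itemize}
By \eqref{state}, renumbering permutes the row indices and the column indices independently, and
\begin{equation}\label{rules}
(\alpha\beta)_{IJ}=\alpha_I\beta_J,\qquad(\widehat1\alpha)_{(i,j)I}=\delta_{ij}\,\alpha_I,\qquad(\pi\alpha)_I=\sum_{i=1}^N\alpha_{(i,i)I}.
\end{equation}

\begin{lemma}\label{faithful}
If all entries of $\alpha\in\OA^{(n)}$ vanish for all $N$, then $\alpha=0$.
\end{lemma}
\begin{proof}
A cycle of length zero contributes the factor $N$ to \eqref{state}. Collecting such cycles, we write $\alpha=\sum_GP_G(\overline1)\,G$ and $\alpha_I=\sum_GP_G(N)\,G_I$. Here the $P_G$ are polynomials, and $G$ runs over diagrams without cycles of length zero. Fix $G$. For large $N$ choose an injective labeling $\ell$ of $G$. It determines a multi-index $I$ and a monomial $M$ of $G_I$.

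Suppose that a labeling $\ell'$ of $G'$ contributes $M$ to $G'_I$. Every vertex is either an output or the start of exactly one edge, and not both. So the values of $\ell'$, with multiplicities, are $j_1,\ldots,j_n$ together with the row indices of the factors of $M$. The same is true for $\ell$. Thus $\ell^{-1}\ell'$ is a bijection on vertices. It respects the colored edges, which are recorded in $M$, and the inputs and outputs, which are recorded in $I$. Hence $G'\simeq G$.

The coefficient of $M$ in $\alpha_I$ is therefore a positive integer times $P_G(N)$. So $P_G(N)=0$ for all large $N$, and $P_G=0$.
\end{proof}

This is a form of the classical fact that no nontrivial trace identity holds for matrices of all sizes, see \cite{Raz}, \cite{Pro}. It shows that $\OA$ equals its reduced quotient $\mathbb{O}^{\operatorname{red}}(A)$, on which the definitions of \cite{Saf} are made.

\subsection{Stable arrays}
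An \emph{array} of degree $n$ is a collection of functions $F_I\in R_N$, given for all $N\geq1$ and all multi-indices $I$ of length $n$.

\begin{definition}
An array is \emph{stable} if it consists of the entries of an element of $\OA$. We also allow indices $a=(k,i,j)\in\Lambda_N$ in place of some of the pairs $(i,j)$. Stability is then required for every fixed choice of the colors $k$.
\end{definition}

For example, the array of monomials $x_{a_1}\cdots x_{a_s}$ is stable. Stability is preserved by linear combinations with constant coefficients and by reordering the pairs of indices.

\begin{lemma}\label{calculus}
Consider a product of stable arrays and of their partial derivatives. Suppose that every differentiation index $a$ occurs twice, once in $\partial_a$ and once as an index of an array, and that all other indices occur once. Then the sum of this product over the differentiation indices is a stable array.
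\end{lemma}
\begin{proof}
Let $D_kG$ be the sum of the diagrams obtained from $G$ by deleting one edge of color $k$. The end of the deleted edge becomes input $1$, its start becomes output $1$, and the old numbers go up by one. The Leibniz rule applied to \eqref{state} gives
\[
\partial_{(k,i,j)}\,G_I=(D_kG)_{(j,i)I}.
\]
So differentiation preserves stability, provided that $i$ is counted as a column index and $j$ as a row index. By \eqref{rules}, products preserve stability. So does the contraction of any row index with any column index, which is a renumbering followed by $\pi$. At the other occurrence of $a=(k,i,j)$, the index $i$ is a row index and $j$ is a column index. Hence summation over $a$ consists of two such contractions and a sum over $k\in[d]$.
\end{proof}

\section{Admissible maps and di-twisted cochains}\label{sec_adm}

\subsection{Admissible maps}
An $m$-linear map $\Phi:\OA^m\to\OA$ has \emph{weight} $p\geq0$ if $\Phi(\alpha_1,\ldots,\alpha_m)$ has degree $p+|\alpha_1|+\ldots+|\alpha_m|$ for homogeneous arguments. The input and output numbers of this value fall into consecutive \emph{blocks}: an initial block of length $p$, and then a block of length $|\alpha_q|$ for each argument.

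For an elementary operation $\theta$, let $\theta_q$ be the same operation performed inside the block of $\alpha_q$. Thus a renumbering affects only this block. If the block is preceded by $b$ numbers and $\rho$ is the cycle $(1\,2\,\ldots\,b+1)$, then $\widehat1_q=\Ad(\rho^{-1})\widehat1$ and $\pi_q=\pi\Ad(\rho)$, where $\Ad(\rho)\alpha=\rho\cdot\alpha\cdot\rho^{-1}$.

\begin{definition}[Definition 5.5 in \cite{Saf}]
A map $\Phi$ of weight $p$ is \emph{admissible} if
\[
\Phi(\alpha_1,\ldots,\theta\alpha_q,\ldots,\alpha_m)=\theta_q\Phi(\alpha_1,\ldots,\alpha_m)
\]
for all homogeneous arguments, all $q\in[m]$, and all elementary operations $\theta$ applicable to $\alpha_q$.
\end{definition}

In the language of \cite{Saf}, the condition for renumberings says that $\Phi$ is a morphism of diagonal $\mathbb S$-bimodules $\OA^{\otimes_{\mathbb S}m}\to\OA[p]$.

\begin{proposition}\label{dictionary}
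A map $\Phi$ of weight $p$ is admissible if and only if, for every $N$ and every multi-index $J$ of length $p$, there is an $m$-linear map $\Phi_{N,J}:R_N^m\to R_N$ such that
\begin{equation}\label{induced}
\Phi_{N,J}\big((\alpha_1)_{I_1},\ldots,(\alpha_m)_{I_m}\big)=\Phi(\alpha_1,\ldots,\alpha_m)_{JI_1\ldots I_m}
\end{equation}
for all homogeneous $\alpha_q$ and all $I_q$. The maps $\Phi_{N,J}$ are unique.
\end{proposition}
\begin{proof}
An elementary operation acts on entries by a linear formula with constant coefficients. So, if \eqref{induced} holds for one tuple $(\alpha_1,\ldots,\alpha_m)$ and all indices, then
\begin{equation}\label{step}
\Phi_{N,J}\big((\alpha_1)_{I_1},\ldots,(\theta\alpha_q)_{I_q},\ldots,(\alpha_m)_{I_m}\big)=\big(\theta_q\Phi(\alpha_1,\ldots,\alpha_m)\big)_{JI_1\ldots I_m}.
\end{equation}
If \eqref{induced} holds for all tuples, the left-hand side is an entry of $\Phi(\ldots,\theta\alpha_q,\ldots)$, and $\Phi$ is admissible by Lemma~\ref{faithful}.

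Conversely, let $\Phi$ be admissible. The monomials of $R_N$ are exactly the entries of products of one-edge paths. Define $\Phi_{N,J}$ on monomials by \eqref{induced}, taking such products for the $\alpha_q$; no other choice is possible. Two presentations of a monomial differ by the order of its factors. They give the same value, because $\Phi$ commutes with renumberings. By \eqref{step} and admissibility, \eqref{induced} remains true when an elementary operation is applied to an argument. Every diagram is obtained from a product of one-edge paths by adding paths of length zero, renumbering and gluing. Hence \eqref{induced} holds for all arguments.
\end{proof}

For $p=0$ we write $\Phi_N$. This is the map induced by the representation functor. It is $\GL$-equivariant, since by \eqref{entry} the group transforms the entries of every element of degree $n$ by the $n$-th tensor power of the conjugation action.

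\subsection{The two dg Lie algebras}
Formulas of commutative algebra are transferred to $\OA$ by the \emph{twisting rule}: in each term the blocks are brought into one common order by applying $\Ad$ of a block permutation. In terms of entries, this means that every argument keeps its own multi-index in all terms. The rule gives a meaning to skew-symmetry, the Leibniz rule, the two brackets, and the differential \eqref{hoch}. It also defines, by \eqref{commutator}, the commutator $[\Phi,\beta]_q$ with a homogeneous $\beta\in\OA$. Here the common order is: the initial block, $\beta$, $\alpha_1,\ldots,\alpha_m$. So the commutator has weight $p+|\beta|$.

\begin{definition}[Definitions 6.12, 6.16 and 6.21 in \cite{Saf}]
The zero map has order $\leq-1$. A map $\Phi$ has order $\leq r$ if it is admissible and all $[\Phi,\beta]_q$ have order $\leq r-1$. The dg Lie algebra $\Ldistar$ consists of the maps of weight zero and finite order. The dg Lie algebra $\Ldipois$ consists of the admissible maps of weight zero that are skew-symmetric and satisfy the Leibniz rule in every argument.
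\end{definition}

Call a family $(\varphi_N)_{N\geq1}$ of $m$-linear maps $R_N^m\to R_N$ \emph{stable} if the array $\varphi_N(F^1_{I_1},\ldots,F^m_{I_m})$ is stable whenever the arrays $F^1,\ldots,F^m$ are.

\begin{corollary}\label{families}
The map $\Phi\mapsto(\Phi_N)_{N\geq1}$ identifies $\Ldipois$ with the stable families of poly-vector fields. It identifies $\Ldistar$ with the stable families of poly-differential operators whose order is bounded in $N$. The brackets and the differential are computed for each $N$ separately.
\end{corollary}
\begin{proof}
By Lemma~\ref{faithful}, a stable family determines a unique multilinear map $\Phi$ satisfying \eqref{induced}. So, by Proposition~\ref{dictionary}, stable families are the same as admissible maps of weight zero. Taking entries turns each twisted formula into the classical one, and by Lemma~\ref{faithful} the two are equivalent. It remains to compare the orders. If $\Phi$ is admissible of any weight, then $[\Phi,\beta]_q$ satisfies \eqref{induced} with
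\[
\big([\Phi,\beta]_q\big)_{N,JK}=[\Phi_{N,J},\beta_K]_q,
\]
and is therefore admissible. The entries $\beta_K$ span $R_N$. By induction on $r$, starting from Lemma~\ref{faithful} for $r=-1$, the map $\Phi$ has order $\leq r$ if and only if all $\Phi_{N,J}$ do.
\end{proof}

We use these identifications from now on. In particular, $\Ldipois$ is a subcomplex of $\Ldistar$.

\section{Double formality theorem}\label{sec_formality}

\subsection{Normal form of poly-differential operators}
Let $T_s\simeq(\OA^{(s)})^{\oplus d^s}$ be the space of stable arrays $c=(c_{a_1\ldots a_s})$ with indices $a_t\in\Lambda_N$. The group $S(s)$ acts on it by $(\sigma c)_{a_1\ldots a_s}=c_{a_{\sigma(1)}\ldots a_{\sigma(s)}}$. For $c\in T_s$ and a decomposition $B\in C_s^m$ put
\begin{equation}\label{op}
\Op(c\otimes B)_N(f_1,\ldots,f_m)=\sum_{a_1,\ldots,a_s\in\Lambda_N}c_{a_1\ldots a_s}\prod_{q=1}^m\Big(\prod_{t\in B_q}\partial_{a_t}\Big)f_q.
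\end{equation}
This family is stable by Lemma~\ref{calculus} and has order $\leq s$. So it belongs to $\Ldistar$.

\begin{proposition}\label{normal}
The map
\[
\Op:\bigoplus_{s\geq0}\big(T_s\otimes C_s\big)^{S(s)}\longrightarrow\Ldistar
\]
is an isomorphism of complexes. Here the differential on the left is $1\otimes\delta$, and $C_s^m$ is placed in degree $m-1$.
\end{proposition}
\begin{proof}
The Leibniz rule turns \eqref{hoch} into \eqref{cube_diff}, so $\Op$ commutes with the differentials.

Fix $N$ and $m$. A poly-differential operator is a polynomial over $R_N$ in the commuting symbols ``$\partial_a$ applied to the $q$-th argument''. A homogeneous polynomial is given by a unique symmetric tensor. Hence the operator is uniquely a sum, over $s$ and over the decompositions $B$ of $[s]$, of expressions \eqref{op} with coefficients $c^B_{a_1\ldots a_s}\in R_N$ satisfying $c^{\sigma B}=\sigma c^B$. This condition says that $\sum_Bc^B\otimes B$ is invariant. So $\Op$ is injective.

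Now let $(\varphi_N)$ be a stable family of bounded order. Only finitely many $s$ occur in its expansion, and we must show that the arrays $c^B$ are stable. We use induction on $s$. The terms with fewer than $s$ derivatives form a stable family, by the induction hypothesis and Lemma~\ref{calculus}. After subtracting them, we may assume that there are none. The terms with more than $s$ derivatives vanish on tuples of monomials of total degree $s$. Therefore
\[
\varphi_N\Big(\prod_{t\in B_1}x_{a_t},\ \ldots,\ \prod_{t\in B_m}x_{a_t}\Big)=s!\,c^B_{a_1\ldots a_s}.
\]
The arguments on the left are stable arrays, so $c^B$ is stable.
\end{proof}

\subsection{The \texorpdfstring{$L_\infty$}{L-infinity}-quasi-isomorphism}

\begin{theorem}[Double formality theorem]\label{main}
Let $A=\CC\langle x_1,\ldots,x_d\rangle$. For every $\Gamma\in G_{n,m}$ there is a unique linear map $\UU_\Gamma:\Ldipois^{\otimes n}\to\Ldistar$ such that
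\begin{equation}\label{lift}
\UU_\Gamma(\Phi_1,\ldots,\Phi_n)_N=\mathcal U_\Gamma\big((\Phi_1)_N,\ldots,(\Phi_n)_N\big)\qquad\text{for all }N.
\end{equation}
The maps $\UU_n=\sum_{m\geq0}\sum_{\Gamma\in G_{n,m}}W_\Gamma\,\UU_\Gamma$ form an $L_\infty$-quasi-isomorphism
\[
\UU:\Ldipois\rightsquigarrow\Ldistar,
\]
which the representation functor takes to Kontsevich's morphism $\mathcal U$ for every $N$.
\end{theorem}
\begin{proof}
\emph{The $L_\infty$-morphism.} The arrays $(\Phi_v)_N(x_{a_1},\ldots,x_{a_{s_v}})$ are stable, because $\Phi_v$ is a stable family. In \eqref{graph}, each index $a(e)$ occurs once in such an array and once in a derivative. By Lemma~\ref{calculus}, the right-hand side of \eqref{lift} is a stable family. Its order is at most $|E_\Gamma|$, so Corollary~\ref{families} gives the existence and uniqueness of $\UU_\Gamma$. By the same corollary, the graded skew-symmetry of the maps $\UU_n$ and the $L_\infty$-relations can be checked for each $N$ separately. There they hold by Theorem~\ref{kontsevich}.

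\emph{The quasi-isomorphism.} In each degree $\UU_1$ is a nonzero multiple of the inclusion $\Ldipois\subset\Ldistar$, so it suffices to treat the inclusion. The functor $(T_s\otimes-)^{S(s)}$ is exact in characteristic zero. By Lemma~\ref{cube} and Proposition~\ref{normal}, the injective map
\[
\Op:\bigoplus_{s\geq0}\big(T_s\otimes\CC\omega_s\big)^{S(s)}\longrightarrow\Ldistar
\]
is a quasi-isomorphism. An element $c\otimes\omega_s$ is invariant exactly when $c$ is skew-symmetric, and then
\[
\Op(c\otimes\omega_s)_N(f_1,\ldots,f_s)=s!\sum_{a_1,\ldots,a_s}c_{a_1\ldots a_s}\,\partial_{a_1}f_1\cdots\partial_{a_s}f_s.
\]
This is a stable family of $s$-vector fields. Every such family $(\varphi_N)$ arises in this way, from the stable skew-symmetric array $c_{a_1\ldots a_s}=\varphi_N(x_{a_1},\ldots,x_{a_s})/s!$. So the image is exactly $\Ldipois$.
\end{proof}

\begin{remark}
The morphism in \cite{Saf} is also a lift of $\mathcal U$, so by uniqueness it is the one above. The proof of Lemma~\ref{calculus} shows how to compute it. Color the edges of $\Gamma$ by $[d]$. Place at $v\in[n]$ the value of $\Phi_v$ on the generators given by the colors of the outgoing edges, and place $\alpha_q$ at $\overline q$. For each edge of color $k$, apply $D_k$ to the element at its end. Then multiply, glue twice for each edge, and sum over the colorings. The gluings account for the factor $\pi^{2|E_\Gamma|}$ in Definition~8.4 of \cite{Saf}.
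\end{remark}

\end{document}
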